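\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\RR{{\mathbb R}}
\def\cE{{\mathcal E}}
\def\cV{{\mathcal V}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Global regulation of the nonlinear Saint-Venant equations by a boundary PI controller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regulation of the water level in an open channel governed by the nonlinear Saint-Venant
equations. A proportional and integral (PI) controller acts at the downstream end, and the upstream inflow is
unknown. This controller is known to work for small smooth perturbations. We prove that, in its usual
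anti-windup form, it works globally. For every bounded initial state, possibly with hydraulic jumps,
supercritical zones and dry zones, the closed-loop system has a global entropy solution. Every such solution
converges exponentially in $L^2$ to the steady state with the prescribed level, at a rate independent of the
initial state. The result holds for all positive integral gains, all proportional gains above an explicit bound,
all positive subcritical inflows, arbitrary friction (including none) and small slopes. For time-varying inflows we obtain
an input-to-state estimate. The Lyapunov functional is built from a cubic entropy whose relative flux is positive
definite on the whole state space.
\end{abstract}

\section{Introduction}

Quasi-linear hyperbolic equations describe the flow in canals, navigable rivers and pipelines. Such plants are
operated from their boundary, and the controller usually contains an integral action, because the set-point has to
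be reached in spite of unknown loads. The main example is the control of the water level in a channel governed by the
Saint-Venant equations \cite{BCbook}.

The local theory is well developed. For a scalar equation, Trinh, Andrieu and Xu \cite{TAX} proved exponential
regulation by an integral controller for data close to the equilibrium in $H^2$, and Coron and Hayat \cite{CH}
found the optimal range of gains. PI control of the Saint-Venant equations was studied in
\cite{DosSantos,XuSallet,BCbook}. Bastin and Coron \cite{BCPI} treated horizontal channels with arbitrary friction and
an unknown inflow. Hayat \cite{Hayat} added arbitrary slopes and input-to-state stability, and cascades of channels
are considered in \cite{HHS}. All these results concern either the linearized equations or small classical
solutions. The restriction, which is pointed out in \cite[Remark~2]{TAX}, cannot be removed within the class of
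classical solutions. A large perturbation produces shocks. It may also make the flow supercritical, reverse it, or dry
the bed.

Less is known about feedback for entropy solutions. Global stabilization has been proved for scalar conservation laws
\cite{Perrollaz,Blandin} and, recently, for scalar laws coupled by a static boundary feedback \cite{BCH}. For
$2\times2$ systems the available results require small total variation \cite{CEGGP,CDGM}, or a small perturbation
of a single shock \cite{BCHS}. Outside control theory, large solutions of the isentropic Euler equations between
two walls are known to decay under linear interior damping \cite{PanZhao}, and an attracting set without damping is
constructed in \cite{LST}. The stability of small $BV$ solutions of inflow and outflow problems among large weak
solutions is studied in \cite{KMOV,MV}. To our knowledge, no boundary feedback, static or dynamic, has been shown to
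stabilize the Saint-Venant equations for arbitrary large data.

Our aim is to show that the ordinary PI controller does so. We take the configuration of \cite{BCPI,Hayat}, with one
gate, one level sensor and an unknown inflow. There are three contributions. (i) We exhibit a cubic entropy whose
flux, relative to any subcritical state, is positive at every other state, including supercritical and dry ones. It
yields a strict Lyapunov functional for large entropy solutions without any interior damping. (ii) We show that the PI
controller dissipates energy in every regime of the gate, and that it drives every entropy solution into a fixed
bounded set. (iii) We construct global entropy solutions of the closed-loop system, and we prove that they coincide with
the classical solution in the normal operating regime.

Several tools are borrowed. The relative entropy method is due to Dafermos and DiPerna \cite{Daf79,DiP79}, and the
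physical energy was used as a Lyapunov function for canals in \cite{CAB}. We use the kinetic entropies of
\cite{LPT}. The cubic conservation law itself is classical \cite{Benney}, and we use it like the multiplier
$x\partial_x$ for the linear wave equation \cite{Komornik}; what is new is the global sign of its relative flux.
Invariant regions depending on $x$ appear in \cite{Tsuge}. Our boundary conditions follow the ideas of
\cite{DL,Szepessy}, and the existence proof adapts \cite{DCL}, with the compactness theorem of \cite{LPS}.

Section~\ref{S2} describes the closed-loop system and states the main result, which is proved in Section~\ref{S3}.
Section~\ref{S4} applies it to a cascade of pools, and Section~\ref{S5} concludes. The construction of solutions is
given in the Appendix.

\section{Statement of the problem and main result}\label{S2}

Let $h$ be the water depth and $Q$ the discharge. The state $U=(h,Q)$ belongs to
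$\Omega=\{h>0\}\cup\{(0,0)\}$. We choose the time unit so that gravity equals $1$, and we write $c=\sqrt h$ and
$u=Q/h$, with $u=0$ at the dry state $U=0$. A state is subcritical if $|u|<c$. The \emph{amplitude} of $U$ is
$[U]=|u|+2c$, and the sets $\Omega_R=\{[U]\leq R\}$ are compact and convex. On $(0,L)\times\RR_+$ we consider
\begin{equation}\label{sv}
U_t+F(U)_x=G(x,U),\qquad F(U)=\begin{pmatrix}Q\\ hu^2+h^2/2\end{pmatrix},\qquad
G=\begin{pmatrix}0\\-hf\end{pmatrix},\qquad f=\frac{c_f\,u|u|}{\max(h,h_*)}-S(x).
\end{equation}
Here $c_f\geq0$ is the friction coefficient and $S\in C([0,L])$ is the slope. The depth $h_*>0$ may be arbitrarily
small; its role is to make the friction law continuous on a dry bed.

The inflow $Q(0,t)=w(t)\geq0$ is an unknown disturbance. The output $y(t)=h(L,t)$ has to reach a set-point
$y_r>h_*$. The outflow is given by the PI law
\begin{equation}\label{pi}
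Q(L,t)=\zeta(t)+k_P\,(y(t)-y_r),\qquad \dot\zeta(t)=\frac{k_I}{k_P}\,\big(Q(L,t)-\zeta(t)\big).
\end{equation}
As long as the first equality holds, the second one reads $\dot\zeta=k_I(y-y_r)$. The form (\ref{pi}) is the standard
automatic reset implementation, which prevents windup when the actuator cannot follow its command \cite{AH}.

For large solutions this does happen: a gate cannot return water to the channel, nor release water that does not reach
it. We therefore describe the boundary conditions by sets of admissible states. Put
\[
\Gamma_\zeta(h)=\big(\zeta+k_P(h-y_r)\big)_+,\qquad \hat h=\tfrac12\Big(\sqrt{h^2+8hu^2}-h\Big).
\]
If $u\geq c$, then $\hat h\geq h$ is the sequent depth, that is, the depth behind a standing hydraulic jump. We define
\begin{equation}\label{sets}
\begin{aligned}
\cV_0(w)&=\{U\in\Omega:\ Q=w,\ u\leq c\},\\
\cV_L(\zeta)&=\{U\in\Omega:\ Q=\Gamma_\zeta(h)\}\cup\{U\in\Omega:\ u\geq c,\ Q\leq\Gamma_\zeta(\hat h)\}.
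\end{aligned}
\end{equation}
Thus the water enters at most at critical speed, since a supercritical inflow would need a second datum. At $x=L$ the
commanded discharge is applied, and the gate is closed when the command is negative. The second part of
$\cV_L(\zeta)$ describes free outflow: the flow is critical or supercritical, and the gate is too open to push a jump
upstream. Lemma~\ref{Lsolver} in the Appendix shows that these conditions can be met from every interior state.

Let $d\sigma=\frac2\pi\sqrt{1-s^2}\,ds$ on $[-1,1]$. Each continuous function $g$ generates an entropy pair
\begin{equation}\label{pairs}
\eta_g(U)=h\int g(u+2cs)\,d\sigma(s),\qquad q_g(U)=h\int(u+cs)\,g(u+2cs)\,d\sigma(s),
\end{equation}
and $\eta_g$ is convex on $\Omega$ when $g$ is convex \cite{LPT}. The choices $g=1$ and $g=\xi$ give the components
of $U$ and $F(U)$. We write $(\eta_2,q_2)$ for $g=\xi^2/2$, which gives the energy $\eta_2=(hu^2+h^2)/2$, and
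$(\eta_3,q_3)$ for $g=\xi^3/3$. We do not assume that solutions have strong traces, so the boundary states are allowed
to be probability measures.

\begin{definition}\label{Dsol}
An \emph{entropy solution} of the closed-loop system with initial state $(U_0,\zeta_0)$ consists of a measurable map
$U:(0,L)\times\RR_+\to\Omega$, a locally Lipschitz function $\zeta$, and measurable families of probability measures
$\nu^0_t$ on $\cV_0(w(t))$ and $\nu^L_t$ on $\cV_L(\zeta(t))$, with the following properties.
\begin{enumerate}
\item On bounded time intervals, $U$ and the supports of $\nu_t^0,\nu_t^L$ have bounded amplitude.
\item $\dot\zeta=\frac{k_I}{k_P}(\langle\nu^L_t,Q\rangle-\zeta)$ and $\zeta(0)=\zeta_0$.
\item For every convex $g$ and every Lipschitz $\phi\geq0$ with compact support in $[0,L]\times[0,\infty)$,
\begin{multline}\label{ent}
\iint\Big(\eta_g(U)\phi_t+q_g(U)\phi_x-\phi\,hf\!\int g'(u+2cs)\,d\sigma\Big)dx\,dt
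+\int_0^L\eta_g(U_0)\phi(x,0)\,dx\\
+\int_0^\infty\Big(\phi(0,t)\langle\nu^0_t,q_g\rangle-\phi(L,t)\langle\nu^L_t,q_g\rangle\Big)dt\geq0 .
\end{multline}
\end{enumerate}
The output is $y(t)=\langle\nu^L_t,h\rangle$.
\end{definition}

For affine $g$, (\ref{ent}) is an equality, valid for $\phi$ of any sign. It is the weak form of (\ref{sv}) with its
initial and boundary conditions, and we always take the representative of $U$ that is weakly continuous in time.
Classical solutions, and more generally solutions which satisfy the entropy inequalities in the interior and have strong
traces in the sets (\ref{sets}), are covered with Dirac masses. Since $Q\geq0$ on $\cV_L(\zeta)$, the condition
$\zeta_0\geq0$ implies $\zeta\geq0$.

Fix a nominal inflow $\bar Q$ with $0<\bar Q<y_r^{3/2}$, which means that it is subcritical at depth $y_r$. The
regulated equilibrium is $\bar\zeta=\bar Q$, $\bar U(x)=(\bar h(x),\bar Q)$, where
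\begin{equation}\label{steady}
(\bar h-\bar u^2)\,\bar h'=-\bar h\bar f,\qquad \bar h(L)=y_r,\qquad \bar u=\bar Q/\bar h,\qquad \bar f=f(x,\bar U).
\end{equation}
For $S=0$ the solution exists on $[0,L]$ and satisfies $\bar h\geq y_r$. By continuous dependence there are
$S_1\in(0,1]$ and a compact interval $I\subset(\max(h_*,\bar Q^{2/3}),\infty)$ such that $\bar h$ exists and takes its
values in $I$ whenever $\|S\|_\infty\leq S_1$. The distance to the equilibrium is measured by
\begin{equation}\label{energy}
\cE(t)=\int_0^LE\,dx+\frac{(\zeta-\bar\zeta)^2}{2k_I},\qquad E=\frac12h(u-\bar u)^2+\frac12(h-\bar h)^2 .
\end{equation}
On each $\Omega_R$, $E$ is bounded above and below by positive multiples of $|U-\bar U|^2$.

\begin{theorem}\label{main}
Let $0<\bar Q<y_r^{3/2}$, $w_{\max}\geq\bar Q$, and
\begin{equation}\label{gains}
k_I>0,\qquad k_P>\frac{\bar Q}{2y_r}.
\end{equation}
There are positive constants $S_0,\omega_0,M$, depending only on $L,c_f,h_*,y_r,\bar Q,w_{\max},k_P,k_I$, with the
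following property. Let $\|S\|_\infty\leq S_0$, let $w:\RR_+\to[0,w_{\max}]$ be measurable, let $\zeta_0\geq0$, and let
$U_0:(0,L)\to\Omega$ be measurable with $A:=1+\operatorname{ess\,sup}[U_0]<\infty$. Put $\gamma=k_P/(16L)$ and
$T_0=\gamma^{-1}\ln A$. Then:
\begin{enumerate}
\item The closed-loop system has an entropy solution, defined for all $t\geq0$.
\item For every entropy solution and almost every $t$, the amplitude of $U(\cdot,t)$ and of the supports of
$\nu^0_t,\nu^L_t$ is at most $M\max(1,Ae^{-\gamma t})$.
\item For every entropy solution, every $\omega\in(0,\omega_0]$ and every $t\geq0$,
\begin{equation}\label{iss}
e^{\omega t}\cE(t)+\int_{\min(t,T_0)}^te^{\omega\tau}\big\langle\nu^L_\tau,(h-y_r)^2+(Q-\bar Q)^2\big\rangle\,d\tau
\leq MA\Big(\cE(0)+\int_0^te^{\omega\tau}(w(\tau)-\bar Q)^2d\tau\Big).
\end{equation}
\end{enumerate}
In particular, for the constant inflow $w\equiv\bar Q$, every entropy solution satisfies
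\begin{equation}\label{reg}
\cE(t)\leq MA\,e^{-\omega_0t}\,\cE(0)\quad\forall\,t\geq0,\qquad \int_0^\infty e^{\omega_0t}|y(t)-y_r|^2dt<\infty .
\end{equation}
\end{theorem}

\begin{remark}
The controller uses neither $\bar Q$ nor the length or friction of the channel. Any $k_P\geq\sqrt{y_r}/2$ satisfies
(\ref{gains}) for all subcritical inflows at once. The bound in (\ref{gains}) has a simple meaning. A gate with a fixed
opening obeys Torricelli's law $Q=C\sqrt h$, whose slope at the set-point is $\bar Q/(2y_r)$. So (\ref{gains}) only asks
that the proportional action open the gate when the level rises.
\end{remark}

\begin{remark}
There is no smallness, regularity or compatibility condition on the data. The output is only defined almost everywhere,
which is why regulation is expressed by an integral in (\ref{reg}). We do not claim that entropy solutions are unique,
and we do not need it, because the estimates hold for all of them. Proposition~\ref{Pws} below gives uniqueness as long
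as there is a classical solution in the normal operating regime.
\end{remark}

\section{Proof of the main result}\label{S3}

Existence does not depend on the stability analysis. The following statement is proved in the Appendix.

\begin{proposition}\label{Pex}
Let $k_P,k_I>0$ and $\|S\|_\infty\leq1$. For $w$, $\zeta_0$ and $U_0$ as in Theorem~\ref{main}, the closed-loop system
has an entropy solution.
\end{proposition}

We bound the amplitude in Section~\ref{S3A}, study the energy in Section~\ref{S3B}, and construct the Lyapunov
functional in Section~\ref{S3C}. The pieces are assembled in Section~\ref{S3D}.

Throughout, $\|S\|_\infty\leq S_1$. The letters $K$ and $\theta$ denote large and small positive constants that may
change from line to line. Unless stated otherwise, they depend only on the parameters listed in Theorem~\ref{main}. An
inequality $\dot X\leq Y$ means that $\int_0^\infty(X\dot\chi+Y\chi)\,dt+X(0)\chi(0)\geq0$ for all Lipschitz $\chi\geq0$
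with compact support in $[0,\infty)$. On an open time interval it is meant in the sense of distributions.

\subsection{Bound on the amplitude}\label{S3A}

For $R\geq a>0$ let
\[
g_{a,R}(\xi)=(|\xi-a|-R)_+,\qquad \Sigma_{a,R}=\{U\in\Omega:\ |u-a|+2c\leq R\}.
\]
The set $\Sigma_{a,R}$ is compact and convex. For $g=g_{a,R}$ we have $\eta_g=q_g=0$ on $\Sigma_{a,R}$, and $\eta_g>0$
elsewhere.

\begin{lemma}\label{Lsign}
There is $R_0\geq\max(1,k_P)$ such that, for $a\in[k_P/4,k_P/2]$, $R\geq R_0$, $w\in[0,w_{\max}]$, $\zeta\geq0$ and
$g=g_{a,R}$,
\[
q_g<0\ \text{ on }\cV_0(w)\setminus\Sigma_{a,R},\qquad q_g>0\ \text{ on }\cV_L(\zeta)\setminus\Sigma_{a,R}.
\]
\end{lemma}

\begin{IEEEproof}
Let $U\in\cV_L(\zeta)$ with $u<a$. Either $c\leq u<k_P/2$, or $k_P(h-y_r)\leq Q\leq k_Ph/2$, which gives $h\leq2y_r$.
Since $u\geq0$, these states have uniformly bounded amplitude. On $\cV_0(w)$ we have $0\leq u^3\leq uh=w$, and $u>a/4$
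implies $h\leq16w_{\max}/k_P$. We choose $R_0$ so large that all these states belong to $\Sigma_{a,R_0}$. By symmetry of
$\sigma$,
\begin{equation}\label{sym}
q_g=h\int_0^1\big[(cs+u)\,g(u+2cs)-(cs-u)\,g(u-2cs)\big]\,d\sigma .
\end{equation}

If $U\in\cV_L(\zeta)\setminus\Sigma_{a,R}$, then $u\geq a$. Hence $g(u+2cs)\geq g(u-2cs)$ for $s\geq0$, and
$q_g\geq u\eta_g>0$.

If $U\in\cV_0(w)\setminus\Sigma_{a,R}$, then $0\leq u\leq a/4$. Put $b=a-u\in[3a/4,a]$ and $m=2cs-R$. The bracket in
(\ref{sym}) equals $(cs+u)(m-b)_+-(cs-u)(m+b)_+$. It vanishes for $m\leq-b$. For $-b<m\leq b$ it is negative, because
$2cs>R-b\geq a>2u$. For $m>b$ it equals $2um-2csb\leq2cs(2u-b)<0$. Finally, $U\notin\Sigma_{a,R}$ means that $m>-b$ for
$s$ close to $1$. So $q_g<0$.
\end{IEEEproof}

We now let the center $a$ increase along the channel. This makes the regions shrink in time.

\begin{lemma}\label{Labs}
Let $a(x)=k_P(1+x/L)/4$ and $R(t)=R_0\max(1,Ae^{-\gamma t})$. If $R_0$ is large enough, independently of the data, then
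every entropy solution satisfies $U(x,t)\in\Sigma_{a(x),R(t)}$ almost everywhere. Moreover, for almost every $t$, the
measures $\nu^0_t$ and $\nu^L_t$ are supported in $\Sigma_{a(0),R(t)}$ and $\Sigma_{a(L),R(t)}$.
\end{lemma}

\begin{IEEEproof}
First let $g(x,t,\xi)$ be smooth and convex in $\xi$. On a bounded time interval only the values $|\xi|\leq B$ matter,
for some $B$, and there
\[
g(x,t,\xi)=g(x,t,-B)+g_\xi(x,t,-B)(\xi+B)+\int_{-B}^Bg_{\xi\xi}(x,t,k)\,(\xi-k)_+\,dk .
\]
Apply (\ref{ent}) to the generators $1$, $\xi+B$ and $(\xi-k)_+$, with test functions equal to $\chi(t)$ times their
coefficients in this formula. Integrating in $k$ and adding, we get
\begin{equation}\label{var}
\frac d{dt}\int_0^L\eta_g(U)\,dx\leq\langle\nu^0_t,q_g\rangle-\langle\nu^L_t,q_g\rangle+\int_0^Lh\,\Lambda\,dx,
\qquad \Lambda=\int\big(g_t+(u+cs)g_x-fg_\xi\big)\,d\sigma ,
\end{equation}
where the derivatives of $g$ are evaluated at $\xi=u+2cs$. By mollification, (\ref{var}) also holds for
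$g=g_{a(x),R(t)}(\xi)$, since the set $\{s:|\xi-a|=R\}$ is $\sigma$-negligible when $h>0$.

For this $g$ let $\pi_\pm=\sigma\{s:\pm(\xi-a)>R\}$. By symmetry, $(u-a)(\pi_+-\pi_-)\geq0$. Since $a'=4\gamma$ and
$u+cs=\frac12(\xi-a)+\frac12(u-a)+a$, we obtain
\[
\int(u+cs)g_x\,d\sigma=-4\gamma\int_{|\xi-a|>R}(u+cs)\operatorname{sgn}(\xi-a)\,d\sigma
\leq-4\gamma\Big(\frac R2-a\Big)(\pi_++\pi_-).
\]
Next, $\int g_t\,d\sigma=-\dot R(\pi_++\pi_-)\leq\gamma R(\pi_++\pi_-)$. The last term of $\Lambda$ is
$-f(\pi_+-\pi_-)$, and its friction part can be positive only if $0<u<a$. Therefore
\[
\Lambda\leq\big(-\gamma R+4\gamma a+1+c_fa^2/h_*\big)(\pi_++\pi_-)\leq0
\]
if $R_0$ is large enough. At $t=0$ we have $\eta_g(U_0)=0$, because $[U_0]+a\leq R_0A$. By Lemma~\ref{Lsign}, both
boundary terms in (\ref{var}) are nonpositive. Hence $\int\eta_g(U)\,dx$ and the two boundary terms vanish for almost
every $t$. The strict inequalities of Lemma~\ref{Lsign} then give the statement on the supports.
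\end{IEEEproof}

\subsection{Energy balance}\label{S3B}

For a reference state $\bar U=(\bar h,\bar Q)$ with $\bar h>0$ we write
\begin{equation}\label{not}
r=h-\bar h,\qquad v=u-\bar u,\qquad \delta=Q-\bar Q=hv+\bar ur=\bar hv+ur .
\end{equation}
The relative quantities associated with a smooth $g$ are
\begin{align*}
\eta_g(U|\bar U)&=\eta_g(U)-\eta_g(\bar U)-D\eta_g(\bar U)(U-\bar U),\\
q_g(U|\bar U)&=q_g(U)-q_g(\bar U)-D\eta_g(\bar U)(F(U)-F(\bar U)),
\end{align*}
and $F(U|\bar U)=F(U)-F(\bar U)-DF(\bar U)(U-\bar U)=(0,\,hv^2+r^2/2)^\top$. For the energy we find
\begin{equation}\label{Phi}
\eta_2(U|\bar U)=E,\qquad \Phi:=q_2(U|\bar U)=\tfrac12Qv^2+r\delta-\tfrac12\bar ur^2 .
\end{equation}

\begin{lemma}\label{Lrel}
Let $\bar U(x,t)$ be a Lipschitz solution of (\ref{sv}) with values in a compact subset of $\{h>0\}$, let $g$ be smooth
and convex, and let $\rho(x)\geq0$ be Lipschitz. Every entropy solution satisfies
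\begin{multline}\label{rel}
\frac d{dt}\int_0^L\rho\,\eta_g(U|\bar U)\,dx\leq\rho(0)\langle\nu^0_t,q_g(\cdot|\bar U(0,t))\rangle
-\rho(L)\langle\nu^L_t,q_g(\cdot|\bar U(L,t))\rangle+\int_0^L\big(\rho'q_g(U|\bar U)+\rho\,\cR_g\big)dx,
\end{multline}
where
\[
\cR_g=\big(D\eta_g(U)-D\eta_g(\bar U)\big)G(x,U)-D^2\eta_g(\bar U)\big[G(x,\bar U),U-\bar U\big]
-D^2\eta_g(\bar U)\big[\bar U_x,F(U|\bar U)\big].
\]
Moreover, for any smooth $g$ and $U\in\Omega_R$,
\begin{equation}\label{quad}
|\eta_g(U|\bar U)|+|q_g(U|\bar U)|\leq KE,\qquad |\cR_g|\leq K\big(c_f+\|S\|_\infty+|\bar U_x|\big)E,
\end{equation}
where $K$ depends on $g$, $R$, $h_*$ and the compact set.
\end{lemma}

\begin{IEEEproof}
Take $\phi=\rho\chi$ in (\ref{ent}) and subtract the weak form of (\ref{sv}) tested with $\rho\chi\,D\eta_g(\bar U)$.
Then add the identity
\[
\big(D\eta_g(\bar U)\bar U-\eta_g(\bar U)\big)_t+\big(D\eta_g(\bar U)F(\bar U)-q_g(\bar U)\big)_x
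=D^2\eta_g(\bar U)[\bar U_t,\bar U]+D^2\eta_g(\bar U)[\bar U_x,F(\bar U)],
\]
tested with $\rho\chi$. Substituting $\bar U_t=G(x,\bar U)-DF(\bar U)\bar U_x$ and using the symmetry of
$D^2\eta_g\,DF$ gives (\ref{rel}).

The functions $\eta_g,q_g,F$ and $D\eta_g$ are bounded on $\Omega_R$ and smooth near $\bar U$; the value given to
$D\eta_g(0)$ plays no role, since $G(x,0)=0$. The map $G(x,\cdot)$ is Lipschitz on $\Omega_R$ with constant
$K(c_f+\|S\|_\infty)$. The first two terms of $\cR_g$ can be written as
\[
\big(D\eta_g(U)-D\eta_g(\bar U)\big)\big(G(x,U)-G(x,\bar U)\big)
+\big(D\eta_g(U)-D\eta_g(\bar U)-D^2\eta_g(\bar U)(U-\bar U)\big)G(x,\bar U).
\]
So (\ref{quad}) follows from Taylor's formula near $\bar U$ and from boundedness away from it.
\end{IEEEproof}

The next three lemmas estimate the terms of (\ref{rel}) for the energy. They hold for states of any amplitude.

\begin{lemma}\label{Lin}
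Let $\bar U=\bar U(0)$ be given by (\ref{steady}). For $w\in[0,w_{\max}]$ and $U\in\cV_0(w)$,
\[
\Phi\leq-\theta r^2+K(w-\bar Q)^2 .
\]
\end{lemma}

\begin{IEEEproof}
Here $\delta=w-\bar Q$ and $0\leq u\leq w^{1/3}$. By (\ref{not}), $\bar hQv^2=u(\delta-\bar ur)(\delta-ur)$, so that
\begin{equation}\label{Phi0}
\Phi=-\frac{\bar u}2\Big(1-\frac{u^2}{\bar h}\Big)r^2+\Big(1-\frac{u(u+\bar u)}{2\bar h}\Big)r\delta
+\frac u{2\bar h}\,\delta^2 .
\end{equation}
Since $\bar Q^{2/3}<\min I$, there is $\delta_0>0$ such that $1-u^2/\bar h\geq\theta$ for $|\delta|\leq\delta_0$. In
that case the claim follows from Young's inequality. If $|\delta|>\delta_0$, then $Qv^2\leq K\delta^2$ because $Qv^2$ is
bounded, and (\ref{Phi}) gives $\Phi\leq K\delta^2-\bar ur^2/4$.
\end{IEEEproof}

\begin{lemma}\label{Lout}
Let $(\bar U,\bar\zeta)$ satisfy $\bar h>0$, $\bar u\geq0$ and $\bar Q=\bar\zeta+k_P(\bar h-y_r)$. For
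$U\in\cV_L(\zeta)$ put
\[
\ell=y_r+\frac{Q-\zeta}{k_P},\qquad d=\ell-\bar h .
\]
Then $\zeta-\bar\zeta=\delta-k_Pd$ and
\begin{equation}\label{out}
\Phi-(\zeta-\bar\zeta)\,d\geq\Big(k_P-\frac{\bar u}2\Big)d^2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The first identity follows from $Q=\zeta+k_P(\ell-y_r)$. Let $z=h-\ell$, so that $r=d+z$. By (\ref{not}) and
(\ref{Phi}),
\[
\Phi-(\zeta-\bar\zeta)d=\Big(k_P-\frac{\bar u}2\Big)d^2+J,\qquad J=\tfrac12huv^2+zhv+\tfrac12\bar uz^2 .
\]
We show that $J\geq0$ in each regime of the gate. This is clear if $h=0$, so let $h>0$.

If $Q=\Gamma_\zeta(h)>0$, then $z=0$ and $J=Qv^2/2\geq0$.

If $Q=\Gamma_\zeta(h)=0$, then $z\leq0$ and $v=-\bar u\leq0$, so all terms of $J$ are nonnegative.

It remains to consider free outflow, $u\geq c>0$ and $0<Q\leq\Gamma_\zeta(\hat h)$. Then $\ell\leq\hat h$, that is,
$z\geq-j$ with $j=\hat h-h\geq0$. With $\beta=h-u\bar u$ we have
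\[
2uJ=h(uv+z)^2-\beta z^2 ,
\]
so we may assume $\beta>0$. The relation $\hat h(\hat h+h)=2hu^2$ gives
\[
uv=\beta+u^2-h=\beta+\frac32j+\frac{j^2}{2h}>0 .
\]
If $z\geq0$, all terms of $J$ are again nonnegative. If $-j\leq z<0$, then $uv+z\geq\beta+z^2/(2h)$, whence
$h(uv+z)^2\geq2\beta z^2$ and $J\geq0$.
\end{IEEEproof}

\begin{lemma}\label{Lfric}
For the steady state (\ref{steady}) we have $|\bar U'|+|\bar u'|\leq K(c_f+\|S\|_\infty)$, and for all $U\in\Omega$,
\[
\cR_2\leq\big(K\|S\|_\infty-\theta c_f\big)E .
\]
\end{lemma}

\begin{IEEEproof}
Equation (\ref{steady}) gives the first bound, as well as
\[
\bar u'=\frac{\bar u\bar f}{\bar h-\bar u^2}\geq c_f\frac{\bar u^3}{\bar h^2}-K\|S\|_\infty .
\]
Since $\partial_Q\eta_2=u$, we have $\cR_2=-hv(f-\bar f)-\bar u'(hv^2+r^2/2)$. Let $m=\max(h,h_*)$. Then $h/m\leq1$, and
$|m-\bar h|\leq|r|$ because $\bar h>h_*$. Moreover $v(u|u|-\bar u^2)\geq\frac23\bar uv^2$. Indeed, for $u\geq0$ the left
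side is $(u+\bar u)v^2$, and for $u<0$ the inequality reduces to $3u^2+2u\bar u+\bar u^2\geq0$. Hence
\[
hv(f-\bar f)=c_f\frac hm\Big(v(u|u|-\bar u^2)-\frac{\bar u^2}{\bar h}v(m-\bar h)\Big)
\geq c_f\frac hm\Big(\frac23\bar uv^2-\frac{\bar u^2}{\bar h}|vr|\Big)\geq-\frac38c_f\frac{\bar u^3}{\bar h^2}r^2 .
\]
It follows that $\cR_2\leq-c_f\bar u^3\bar h^{-2}(hv^2+r^2/8)+K\|S\|_\infty E$.
\end{IEEEproof}

In the notation of Lemma~\ref{Lout} the controller equation is $\dot\zeta=k_I\langle\nu^L_t,\ell-y_r\rangle$. So, if
the reference $(\bar U,\bar\zeta)$ obeys (\ref{pi}),
\begin{equation}\label{zeta}
\frac d{dt}\frac{(\zeta-\bar\zeta)^2}{2k_I}=\big\langle\nu^L_t,(\zeta-\bar\zeta)\,d\big\rangle .
\end{equation}
For the steady state, $\bar u(L)=\bar Q/y_r<2k_P$. Adding (\ref{zeta}) to (\ref{rel}) with $\rho=1$ and using
Lemmas~\ref{Lin}--\ref{Lfric}, we obtain
\begin{equation}\label{weak}
\dot\cE\leq K\|S\|_\infty\,\cE+K(w-\bar Q)^2 .
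\end{equation}
The same computation shows that Definition~\ref{Dsol} selects the classical solution in the normal operating regime.

\begin{proposition}\label{Pws}
Let $(\bar U,\bar\zeta)$ be any Lipschitz solution of (\ref{sv}) and (\ref{pi}) on $[0,L]\times[0,T]$ with $\bar h>0$,
$\bar U(0,t)\in\cV_0(w(t))$ and $0\leq\bar u(L,t)\leq2k_P$. Every entropy solution with the same initial state coincides
with it on $[0,T]$.
\end{proposition}

\begin{IEEEproof}
Define $\cE$ by (\ref{energy}) with this reference. At $x=0$ we have $\delta=0$ and $u^2\leq w^{2/3}\leq\bar h$, so
$\Phi\leq0$ by (\ref{Phi0}). Then (\ref{rel}), (\ref{quad}), (\ref{out}) and (\ref{zeta}) give $\dot\cE\leq K\cE$, with
$K$ depending on the two solutions. Since $\cE(0)=0$, we get $\cE=0$.
\end{IEEEproof}

\subsection{Strict Lyapunov functional}\label{S3C}

Without friction, the energy balance contains no negative term in the interior of the channel. Such a term is produced
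by a decreasing weight applied to an entropy whose relative flux is positive definite. The flux $\Phi$ does not have
this property, because waves travel in both directions. We use instead
\[
N=\eta_3(U|\bar U)-\bar uE,\qquad \Psi=q_3(U|\bar U)-\bar u\,\Phi .
\]
The following lemma is the key step of the paper.

\begin{lemma}\label{Lkey}
Let $\bar u^2<\bar h$ and $p=uv+r$. Then
\begin{equation}\label{Psi}
\Psi=\tfrac12\delta^2+\tfrac12hp^2-\tfrac16\big(Qv^3+r^3\big),
\end{equation}
and $\Psi>0$ for every $U\in\Omega\setminus\{\bar U\}$. If $U\in\Omega_R$ and $\bar U$ lies in a compact set of
subcritical states, then $\Psi\geq\theta|U-\bar U|^2$, where $\theta$ depends on $R$ and on that set.
\end{lemma}

\begin{IEEEproof}
We work in the variables $(h,u)$. Since $\xi^3/3-(\xi-\bar u)^3/3-\bar u\xi^2$ is affine and
$\int s^2d\sigma=1/4$, formula (\ref{pairs}) gives $N=\frac13hv^3+hrv+\bar uE$. Hence
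\[
N_h=\delta+rv+\tfrac12uv^2-\tfrac16v^3,\qquad N_u=hp .
\]
As the entropy flux of $N$, the function $\Psi$ is determined by $\Psi(\bar U)=0$ and
\begin{equation}\label{compat}
\Psi_h=uN_h+N_u,\qquad \Psi_u=hN_h+uN_u .
\end{equation}
The derivatives of the right side of (\ref{Psi}) with respect to $h$ and $u$ are
\[
u\delta+\tfrac12p^2+hp-\tfrac16uv^3-\tfrac12r^2\qquad\text{and}\qquad h\delta+hp(u+v)-\tfrac16hv^3-\tfrac12huv^2 .
\]
They agree with (\ref{compat}), which proves (\ref{Psi}).

Consider the polynomial (\ref{Psi}) on the half-plane $h\geq0$. It has the form
\[
\Psi=\tfrac12\bar Q^2+\tfrac16\bar h^3+h\Big(\tfrac13u^4+\tfrac32hu^2+\tfrac13h^2+O\big((1+|u|+\sqrt h)^3\big)\Big).
\]
So $\{\Psi\leq0\}$ is a compact subset of $\{h>0\}$, and it contains $\bar U$. Thus $\Psi$ attains its minimum, and
every minimizer is a critical point. By (\ref{compat}), a critical point satisfies $p=0$ or $h=u^2$. We use
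$\delta=hv+ur-vr$ in both cases.

If $p=0$, then $r=-uv$ and $Qv^3+r^3=uv^3(h-u^2)=uv^2(\delta-uv^2)$. Therefore
\[
6\Psi=3\delta^2-\delta\,uv^2+(uv^2)^2 .
\]
This is positive unless $\delta=uv^2=0$, in which case $r=0$ and $U=\bar U$.

If $h=u^2$, then $\delta=up-vr$, $\ Qv^3+r^3=p^3-3p\,uvr$ and $p=2u^2-\bar uu-\bar h$. Therefore
\[
\Psi=u^2p^2-\frac12up\,vr+\frac12(vr)^2-\frac16p^3
=\frac12\Big(vr-\frac{up}2\Big)^2+\frac{p^2}{24}\big(13u^2+4\bar uu+4\bar h\big).
\]
The last factor is positive because $\bar u^2<\bar h$. So $\Psi>0$ unless $p=0$, which is the previous case.

Hence $\Psi>0$ at every critical point other than $\bar U$, and $\bar U$ is the only minimizer. The quadratic part of
$\Psi$ at $\bar U$ is $\frac12(\bar hv+\bar ur)^2+\frac12\bar h(\bar uv+r)^2$, which is positive definite since
$\bar u^2\neq\bar h$. By compactness, $\Psi\geq\theta(r^2+v^2)$ for bounded $(h,u)$, uniformly in $\bar U$. The last
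assertion follows from (\ref{not}).
\end{IEEEproof}

With $\bar U$ given by (\ref{steady}), we define
\begin{equation}\label{V}
V=\cE+\varepsilon\int_0^L\rho(x)\,N\,dx,\qquad \rho(x)=2-\frac xL .
\end{equation}

\begin{theorem}\label{Tlyap}
There are positive constants $\varepsilon,S_0,\omega_0,\theta_0,K$, independent of the data, such that for
$\|S\|_\infty\leq S_0$ every entropy solution satisfies on $(T_0,\infty)$
\begin{equation}\label{lyap}
\tfrac12\cE\leq V\leq2\cE,\qquad
\dot V\leq-\omega_0V-\theta_0\big\langle\nu^L_t,|U-\bar U(L)|^2\big\rangle+K(w-\bar Q)^2 .
\end{equation}
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{Labs}, for $t>T_0$ all interior and boundary states lie in the fixed set $\Omega_{2R_0}$. We use
(\ref{quad}) and Lemma~\ref{Lkey} on this set, and we take $\varepsilon\leq1$. The constants $K,\theta$ below do not
depend on $\varepsilon$. Since $|N|\leq KE$, the first part of (\ref{lyap}) holds for small $\varepsilon$.

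The entropy $N$ is not convex, so we decompose $E+\varepsilon\rho N$. Let $\lambda=4R_0+1$, and let $g$ be a smooth
convex function equal to $\xi^3/3+\lambda\xi^2/2$ on $[-2R_0,2R_0]$. On $\Omega_{2R_0}$,
\[
E+\varepsilon\rho N=\varepsilon\rho\;\eta_g(U|\bar U)+\big(1-\varepsilon\rho(\lambda+\bar u)\big)\,\eta_2(U|\bar U),
\]
and both weights are nonnegative for small $\varepsilon$. We apply Lemma~\ref{Lrel} to each term and add (\ref{zeta}):
\begin{multline*}
\dot V\leq\big\langle\nu^0_t,\Phi+2\varepsilon\Psi\big\rangle
-\big\langle\nu^L_t,\Phi-(\zeta-\bar\zeta)d+\varepsilon\Psi\big\rangle
+\int_0^L\Big(-\frac\varepsilon L\Psi+\cR_2+\varepsilon\rho\big(\cR_3-\bar u\cR_2-\bar u'\Phi\big)\Big)dx .
\end{multline*}

At $x=0$ we have $\Psi\leq K(r^2+(w-\bar Q)^2)$. By Lemma~\ref{Lin}, $\Phi+2\varepsilon\Psi\leq K(w-\bar Q)^2$ for small
$\varepsilon$.

By (\ref{quad}) and Lemmas~\ref{Lfric} and~\ref{Lkey}, the interior integrand is at most
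\[
\big(-\varepsilon\theta-\theta c_f+\varepsilon Kc_f+K\|S\|_\infty\big)E .
\]
We fix $\varepsilon$ so that, in addition, $\varepsilon K\leq\theta$. We then choose $S_0\leq S_1$ with
$KS_0\leq\varepsilon\theta/2$. The integrand is now at most $-\varepsilon\theta E/2$.

At $x=L$, Lemmas~\ref{Lout} and~\ref{Lkey} give
\[
\Phi-(\zeta-\bar\zeta)d+\varepsilon\Psi\geq\Big(k_P-\frac{\bar Q}{2y_r}\Big)d^2+\varepsilon\theta|U-\bar U(L)|^2
\geq\theta_0\Big((\zeta-\bar\zeta)^2+|U-\bar U(L)|^2\Big)
\]
for some $\theta_0>0$, by (\ref{gains}) and the identity $\zeta-\bar\zeta=\delta-k_Pd$. These three estimates and
$V\leq2\cE$ prove (\ref{lyap}).
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{main}}\label{S3D}

Assertion 1 is Proposition~\ref{Pex}. Assertion 2 follows from Lemma~\ref{Labs}, since
$\Sigma_{a,R}\subset\Omega_{2R}$.

For assertion 3 we decrease $S_0$ and $\omega_0$ so that $KS_0\leq\gamma/2$ in (\ref{weak}) and $\omega_0\leq\gamma/2$.
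Let $\omega\in(0,\omega_0]$ and
\[
B(t)=\cE(0)+\int_0^te^{\omega\tau}(w(\tau)-\bar Q)^2d\tau .
\]
Gronwall's lemma applied to (\ref{weak}) gives
\begin{equation}\label{early}
e^{\omega t}\cE(t)\leq Ke^{\gamma t}B(t)\qquad\text{for almost every }t>0 .
\end{equation}
Since $e^{\gamma T_0}=A$, this is (\ref{iss}) for almost every $t\leq T_0$. For almost all $t>t'>T_0$,
Theorem~\ref{Tlyap} and (\ref{early}) give
\[
\tfrac12e^{\omega t}\cE(t)+\theta_0\int_{t'}^te^{\omega\tau}\big\langle\nu^L_\tau,|U-\bar U(L)|^2\big\rangle\,d\tau
\leq2e^{\omega t'}\cE(t')+KB(t)\leq Ke^{\gamma t'}B(t).
\]
Letting $t'\downarrow T_0$, we obtain (\ref{iss}) for almost every $t>T_0$. The map $t\mapsto U(\cdot,t)$ is weakly
continuous, and $E$ is convex and continuous on each $\Omega_R$. So $\cE$ is lower semicontinuous, and (\ref{iss}) holds
for every $t$.

Finally, (\ref{reg}) follows from (\ref{iss}), from Jensen's inequality
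$|y-y_r|^2\leq\langle\nu^L_t,(h-y_r)^2\rangle$, and from the boundedness of $y$ on $[0,T_0]$.\hfill$\Box$

\section{Application to a cascade of pools}\label{S4}

Theorem~\ref{main} requires no regularity of the inflow, and (\ref{iss}) bounds the outflow in the same norm as the
inflow. It can therefore be iterated. Consider $n$ horizontal pools in series. Pool $i$ has its own length, friction,
set-point $y_{r,i}$ and PI controller. The gates are not submerged, so the pools are coupled only through the
discharges: $w_1=\bar Q$ is an unknown constant, and $w_{i+1}(t)$ is the outflow $\langle\nu^L_t,Q\rangle$ of pool $i$.

\begin{corollary}
Assume that $0<\bar Q<y_{r,i}^{3/2}$, $k_{I,i}>0$ and $k_{P,i}>\bar Q/(2y_{r,i})$ for all $i$. For all initial states of
bounded amplitude with $\zeta_{0,i}\geq0$, the cascade has a global entropy solution. For every such solution there is
$\omega>0$ such that
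\[
\sup_{t\geq0}e^{\omega t}\cE_i(t)+\int_0^\infty e^{\omega t}|y_i(t)-y_{r,i}|^2dt<\infty,\qquad i=1,\dots,n .
\]
\end{corollary}

\begin{IEEEproof}
Suppose that $w_i$ is nonnegative and bounded, and that $\int_0^\infty e^{\omega t}(w_i-\bar Q)^2dt<\infty$ for some
$\omega>0$. This is true for $i=1$. Theorem~\ref{main} gives a solution in pool $i$ and, after decreasing $\omega$, the
stated estimate for every solution in that pool. By assertion 2, estimate (\ref{iss}) and Jensen's inequality,
$w_{i+1}$ has the same properties as $w_i$. The result follows by induction.
\end{IEEEproof}

\section{Conclusions}\label{S5}

A single PI controller at the downstream gate regulates the Saint-Venant equations from every bounded initial state,
in the presence of shocks, supercritical flow and dry zones. The amplitude of any entropy solution first falls below a
fixed level, in a time that is logarithmic in the size of the data. After that, the energy corrected by a cubic entropy
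is a strict Lyapunov functional. The argument also gives robustness to inflow variations and covers cascades of pools.

Three questions remain open here. The local result of \cite{Hayat} allows any slope, whereas our slope is small. It also
allows every $k_P>0$, and we do not know whether global regulation persists for $0<k_P\leq\bar Q/(2y_r)$. Finally, we
prove convergence in $L^2$, and it would be of interest to know whether it is uniform.

\appendix[Proof of Proposition~\ref{Pex}]

We use two known results. The first is the solution of the Riemann problem for $U_t+F(U)_x=0$; see
\cite{Dafbook,DCL}. For $U_l,U_r\in\Omega$ there is a self-similar solution $\cW(x/t;U_l,U_r)$ made of a 1-wave and a
2-wave, possibly separated by a dry zone. It satisfies $\eta_g(\cW)_t+q_g(\cW)_x\leq0$ for all convex $g$. If
$U_l,U_r\in\Sigma_{a,R}$, it stays in $\Sigma_{a,R}$ and its wave speeds are at most $a+R$ in absolute value.

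The second is the compactness theorem of Lions, Perthame and Souganidis \cite{LPS}, for the adiabatic exponent $2$.
\emph{Let $U^k$ be a sequence with values in a fixed $\Omega_R$, such that $\eta_g(U^k)_t+q_g(U^k)_x$ is relatively
compact in $H^{-1}_{\rm loc}$ for every $g\in C^2(\RR)$. Then a subsequence converges almost everywhere.}

\begin{lemma}\label{Lsolver}
For $U\in\Omega$, $w\geq0$ and $\zeta\geq0$ there are $B_0\in\cV_0(w)$ and $B_L\in\cV_L(\zeta)$ such that
$\cW(\cdot\,;B_0,U)$ has no wave of negative speed and $\cW(\cdot\,;U,B_L)$ has no wave of positive speed.
\end{lemma}

\begin{IEEEproof}
For $h>0$ let $\varphi(k)=2(\sqrt k-\sqrt h)$ if $0\leq k\leq h$, and $\varphi(k)=(k-h)\sqrt{(k+h)/(2kh)}$ if $k\geq h$.
This function is continuous and increases to $+\infty$. The state of depth $k>0$ and velocity $u+\varphi(k)$, on the
left, is joined to $U$ by a 2-wave. The state $X(k)$ of depth $k$ and velocity $u-\varphi(k)$, on the right, is joined to
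$U$ by a 1-wave.

Let $k_0=w^{2/3}$. If $U=0$ or $u+\varphi(k_0)\geq\sqrt{k_0}$, take $B_0=(k_0,w)$. For $w>0$ this state is critical, and
the 1-wave is a possibly trivial rarefaction starting at speed $0$. For $w=0$ and $U\neq0$ the solution is a
2-rarefaction starting at speed $u-2c\geq0$. In the remaining case there is $k>k_0$ with $u+\varphi(k)=w/k$, and we take
$B_0=(k,w)$. The solution is then a single 2-wave, whose speeds exceed $w/k\geq0$.

If $u+2c\leq0$, take $B_L=0$. Otherwise put $k_1=(u+2c)^2/9$ and $Y=X(k_1)$ if $u\leq c$, and put $k_1=\hat h$ and $Y=U$
if $u>c$. Let $m(k)=k(u-\varphi(k))$. In both cases $Y$ is critical or supercritical, with discharge $m(k_1)>0$ and
sequent depth $k_1$. The largest speed in the wave from $U$ to $X(k)$ is $u+2c-3\sqrt k$ for $k\leq h$, and
$u-\sqrt{k(k+h)/(2h)}$ for $k>h$. It is nonpositive for $k\geq k_1$. If $m(k_1)\leq\Gamma_\zeta(k_1)$, take $B_L=Y$.
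Otherwise, since $m(k)\to-\infty$, there is $k>k_1$ with $m(k)=\Gamma_\zeta(k)$, and we take $B_L=X(k)$.
\end{IEEEproof}

\emph{Step 1: the scheme.} Let $a=k_P/4$ and $K_0=1+4c_fa^2/h_*$. In this Appendix we put $R(t)=R_0A+K_0t$, with $R_0$
from Lemma~\ref{Lsign}. Divide $(0,L)$ into cells $I_j$ with centers $x_j$ and length $\Delta$, where
$c_f\Delta\leq h_*$. Define $t_0=0$ and $t_{n+1}=t_n+\tau_n$, with $\tau_n=\Delta/(2a+2R(t_n))$; then $t_n\to\infty$.
Let $U^0$ consist of the cell averages of $U_0$, and let $\zeta^\Delta(0)=\zeta_0$.

Suppose that $U^n$ is constant on each cell, with values in $\Sigma^n:=\Sigma_{a,R(t_n)}$, and that
$\zeta^\Delta(t_n)\geq0$. Let $w^n$ be the mean of $w$ on $(t_n,t_{n+1})$. Lemma~\ref{Lsolver}, applied to the values in
the first and last cells, gives $B^n_0\in\cV_0(w^n)$ and $B^n_L\in\cV_L(\zeta^\Delta(t_n))$. Let $\cW_0,\cW_L$ be the two
boundary Riemann solutions. For $g=g_{a,R(t_n)}$, their entropy inequalities give
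\[
0\leq\int_0^\infty\eta_g(\cW_0(\xi))\,d\xi\leq q_g(B^n_0),\qquad
0\leq\int_{-\infty}^0\eta_g(\cW_L(\xi))\,d\xi\leq-q_g(B^n_L).
\]
By Lemma~\ref{Lsign}, $B^n_0$ and $B^n_L$ belong to $\Sigma^n$.

On $[t_n,t_{n+1})$ let $U^\Delta$ be the juxtaposition of the interior and boundary Riemann solutions. They stay in
$\Sigma^n$ and do not interact. On the same interval put $B^\Delta_0=B^n_0$, $B^\Delta_L=B^n_L$, $w^\Delta=w^n$, and solve
$\dot\zeta^\Delta=\frac{k_I}{k_P}(Q(B^n_L)-\zeta^\Delta)$, which keeps $\zeta^\Delta\geq0$. Let
$W^{n+1}=U^\Delta(\cdot,t_{n+1}-)$, let $\tilde W^{n+1}\in\Sigma^n$ be its cell averages, and set
\[
U^{n+1}=\tilde W^{n+1}+\tau_n\,G(x_j,\tilde W^{n+1})\qquad\text{on }I_j .
\]
This last operation does not change $h$. Its friction part multiplies $u$ by a factor in $[1/2,1]$, so it does not
increase $|u-a|$ unless $0<u<2a$. Hence $|u-a|$ grows by at most $K_0\tau_n$, and $U^{n+1}\in\Sigma^{n+1}$. The scheme is
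thus defined for all time, with amplitude bounded on bounded intervals, uniformly in $\Delta$.

\emph{Step 2: compactness.} Fix $T>0$ and $g\in C^2(\RR)$. From now on $K$ may depend on $T$, $g$ and the data, but not on
$\Delta$. For $\phi\in C^1_c([0,L]\times[0,T))$, integration by parts on each strip gives
\begin{multline}\label{disc}
\iint\big(\eta_g(U^\Delta)\phi_t+q_g(U^\Delta)\phi_x\big)dx\,dt+\int_0^L\eta_g(U^0)\phi(x,0)\,dx\\
+\int\big(\phi(0,t)q_g(B^\Delta_0)-\phi(L,t)q_g(B^\Delta_L)\big)dt=\int\phi\,d\mu_g+P_1(\phi)+P_2(\phi),
\end{multline}
where
\begin{align*}
P_1(\phi)&=\sum_{n\geq1}\sum_j\int_{I_j}\big(\phi(x,t_n)-\phi(x_j,t_n)\big)\big(\eta_g(W^n)-\eta_g(\tilde W^n)\big)dx,\\
P_2(\phi)&=\sum_{n\geq1}\int_0^L\phi(x,t_n)\big(\eta_g(\tilde W^n)-\eta_g(U^n)\big)dx .
\end{align*}
The measure $\mu_g$ consists of the entropy dissipated by the shocks, including those standing at the boundary, and of
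the masses $\int_{I_j}(\eta_g(W^n)-\eta_g(\tilde W^n))\,dx$ at the points $(x_j,t_n)$. It is linear in $g$. It is
nonnegative for convex $g$, by the entropy inequality and Jensen's inequality. Clearly
$|P_2(\phi)|\leq K\|\phi\|_\infty$.

Use (\ref{disc}) on $[0,T+1)$ with $g=\xi^2/2$ and a cut-off $\phi(t)\geq0$ equal to $1$ on $[0,T]$. Then $P_1=0$, so
$\mu_2$ has mass at most $K$ on $[0,L]\times[0,T]$. For general $g$, the functions $K\xi^2/2\pm g$ are convex on the
relevant bounded interval, so $|\mu_g|\leq K\mu_2$. By (\ref{not}), $\eta_2$ is uniformly convex on each $\Omega_R$.
Since there are at most $K/\Delta$ time steps, we obtain
\[
\sum_{t_n\leq T}\int_0^L|W^n-\tilde W^n|^2dx\leq K,\qquad
\sum_{t_n\leq T}\int_0^L|W^n-\tilde W^n|\,dx\leq K\Delta^{-1/2}.
\]
As $\eta_g$ is Lipschitz on $\Omega_R$, this gives $|P_1(\phi)|\leq K\Delta^{1/4}\|\phi\|_{C^{3/4}}$.

In two dimensions $W^{1,8}_0\subset C^{3/4}$, and bounded sets of measures are relatively compact in $W^{-1,8/7}$. So
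$\eta_g(U^\Delta)_t+q_g(U^\Delta)_x$ is relatively compact in $W^{-1,8/7}((0,L)\times(0,T))$ as $\Delta\to0$. It is also
bounded in $W^{-1,\infty}$. By interpolation it is relatively compact in $H^{-1}_{\rm loc}$ \cite{Murat,DCL}. The
compactness theorem and a diagonal argument give a subsequence with $U^\Delta\to U$ almost everywhere in
$(0,L)\times\RR_+$.

\emph{Step 3: passage to the limit.} The functions $\zeta^\Delta$ are locally uniformly Lipschitz. Along a further
subsequence, $\zeta^\Delta\to\zeta$ locally uniformly, $w^\Delta\to w$ almost everywhere, and $B^\Delta_0,B^\Delta_L$
generate Young measures $\nu^0_t,\nu^L_t$. For states in a fixed $\Omega_R$, the graphs of $\cV_0$ and $\cV_L$ are closed.
So $\nu^0_t$ and $\nu^L_t$ are supported in $\cV_0(w(t))$ and $\cV_L(\zeta(t))$. The equation for $\zeta^\Delta$ is linear
in $Q(B^\Delta_L)$ and passes to the limit.

It remains to identify the limit of $P_2$. Let $\tilde U^\Delta=\tilde W^{n+1}$ on $(t_n,t_{n+1})$. On this interval the
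average of $U^\Delta(\cdot,t)$ over $I_j$ is affine in $t$, because the fluxes at the interfaces are constant. Hence, for
every $b\in\RR^2$,
\[
\tau_n\Delta\,\big|\tilde W^{n+1}|_{I_j}-b\big|\leq K\int_{t_n}^{t_{n+1}}\!\!\int_{I_j}|U^\Delta-b|\,dx\,dt .
\]
Approximating $U$ in $L^1_{\rm loc}$ by continuous functions, we deduce that $\tilde U^\Delta\to U$ in $L^1_{\rm loc}$.
On $I_j$ we have
\[
\eta_g(\tilde W^{n+1})-\eta_g(U^{n+1})=\tau_n\,hf\int g'(u+2cs)\,d\sigma+O(\tau_n^2),
\]
where the right side is evaluated at $(x_j,\tilde W^{n+1})$. The coefficient of $\tau_n$ is continuous on
$[0,L]\times\Omega_R$. Therefore
\[
P_2(\phi)\to\iint\phi\,hf\int g'(u+2cs)\,d\sigma\,dx\,dt .
\]
Also $P_1(\phi)\to0$, and $U^0\to U_0$ in $L^1$. So (\ref{disc}) yields (\ref{ent}) for convex $g\in C^2$ and
nonnegative $\phi\in C^1$. General convex $g$ and Lipschitz $\phi$ follow by mollification.\hfill$\Box$

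\end{document}
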